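\documentclass[preprint,12pt]{elsarticle}
\biboptions{sort&compress}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{frontmatter}
\title{Topological entropy from the average path length of recurrence networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The average path length of a recurrence network is usually read as a mean
distance in phase space. We prove that it also determines a dynamical
invariant. For long time series and small thresholds, it grows with the
embedding dimension $m$ like $e^{mh}$, where $h$ is the topological entropy of
the attractor. This holds for continuous interval maps and for dissipative
diffeomorphisms of a disc, provided that the attractor has finitely many pieces
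and is well sampled. No hyperbolicity is assumed. For almost every logistic map
we obtain an explicit consistent estimator of $h$, which separates order from
chaos and any two single-band chaotic regimes from each other. Finally, we show
that the rate drops to $h/2$ for the cat map and to zero for sampled hyperbolic
flows.
\end{abstract}
\end{frontmatter}

\section{Introduction}

A central task of nonlinear time series analysis is to extract quantities that
describe the underlying system and do not depend on the way it was observed.
Entropies are the standard example. Recurrence plots give access to the
correlation entropy $K_2$, since the recurrence rate decays like $e^{-mK_2}$
with the embedding dimension $m$ \cite{grassberger1983,thiel2004,marwan2007}.

Marwan et al.~\cite{marwan2009} proposed reading the recurrence matrix as the
adjacency matrix of a network. This made new measures available, notably the
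clustering coefficient $\mathcal C$ and the average path length $\LL$. Their
numerical study of the logistic map showed that both respond to dynamical
transitions, and recurrence networks have since been widely applied
\cite{donner2010,zou2019}.

The theory developed for these measures is geometric. Donner et
al.~\cite{donner2011} related clustering to a notion of dimension. Donges et
al.~\cite{donges2012} identified $\eps\LL$, for fixed $m$ and small threshold
$\eps$, with the mean geodesic distance on the attractor. The dependence of
$\LL$ on $m$ has been examined numerically for small $m$ \cite{jacob2016}. To
our knowledge, $\LL$ has not been shown to determine any dynamical invariant.
Indeed, the values reported in \cite{marwan2009} for three different chaotic
regimes, $22.8$, $23.3$ and $23.6$, are nearly equal.

Several routes to the topological entropy $h$ are known. Bowen's definition
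\cite{bowen1971} amounts to counting mutually unlinked nodes. For piecewise
monotone interval maps one can count ordinal patterns \cite{bandt2002}. For
maps of graphs, \v{S}pitalsk\'y \cite{spitalsky2018} recovered $h$ from
recurrence rates by taking a supremum over all orbits, whereas a typical orbit
gives only $K_2\le h$. If the map is known, one can follow the length of an
iterated curve \cite{szlenk1980,newhouse1993,zang2026}. A shortest path,
however, need not follow any given curve, and a single shortcut may bypass
exponentially many nodes. The growth of shortest chains is closer to the
expansion factors studied for expansive systems
\cite{fathi1989,artigue2018,bonk2017}, which in general differ from $e^h$.

In this letter, we prove that such shortcuts do not affect the growth rate for
interval maps and for dissipative maps of the disc. The average path length
obtained from one typical orbit therefore grows at the rate $h$. The proof
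combines Misiurewicz's horseshoes \cite{misiurewicz1979} with the idea of
Crovisier and Pujals \cite{crovisier2018} that stable manifolds can cut the disc
as points cut an interval. They established this cutting property for H\'enon
maps with Jacobian of modulus below $1/4$. We need it only for measures of
positive entropy, for which any dissipation suffices. We apply the result to the
transitions of the logistic map and to H\'enon-type attractors, and then
describe systems in which shortcuts do change the rate.

\section{Recurrence networks and topological entropy}\label{sec:general}

Let $x_i=f^i(x_0)$ be an orbit of a continuous map $f$ of a compact metric
space, with distance written $|y-z|$. Denote the closure of the orbit by $X$
and its set of limit points by $K$. We call $K$ the attractor. We observe
\begin{equation}
u_i=\varphi(x_i)+e_i,\qquad |e_i|\le\eps/4,
\end{equation}
where $\varphi$ is continuous and the errors $e_i$ are otherwise arbitrary. As
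in \cite{marwan2009}, with unit delay and maximum norm, the recurrence network
has nodes $i=0,\dots,N-1$, and
\begin{equation}
i\ne i'\text{ are linked}\iff \max_{0\le j<m}|u_{i+j}-u_{i'+j}|<\eps .
\end{equation}
The average path length $\LL$ is the mean graph distance over all connected
pairs of distinct nodes. The diameter is the largest such distance. With
\[
d_m(y,z)=\max_{0\le j<m}|\varphi(f^jy)-\varphi(f^jz)|,
\]
all that we use about the links is
\begin{equation}\label{eq:link}
d_m(x_i,x_{i'})<\eps/2\ \Longrightarrow\ i,i'\text{ linked}\
\Longrightarrow\ d_m(x_i,x_{i'})<3\eps/2 .
\end{equation}

Let $h$ be the topological entropy of $f$ on $K$. Every invariant measure on
$X$ is carried by $K$, so by the variational principle $h$ is also the entropy
on $X$. We take $h$ to be finite and assume the following.
\begin{itemize}
\item[(A1)] The observable distinguishes states: if $y\ne z$ in $X$, then
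$d_m(y,z)>0$ for some $m$.
\item[(A2)] $K$ has finitely many connected components.
\item[(A3)] The orbit visits each open set that meets $K$ with positive lower
frequency.
\end{itemize}
Condition (A1) is weaker than the usual embedding property. Condition (A3)
holds for almost every orbit of any ergodic measure, with $K$ its support.

By a \emph{dissipative disc map} we mean a $C^2$ diffeomorphism $f$ from a
neighbourhood of a closed topological disc $D\subset\mathbb R^2$ onto its image
in $\mathbb R^2$, such that $f(D)\subset\operatorname{int}D$ and $|\det Df|<1$
on $D$. In this case we take $x_0\in\operatorname{int}D$.

\begin{theorem}\label{thm:main}
Let $f$ be a continuous map of a compact interval or a dissipative disc map,
and assume (A1)--(A3). For every $\delta>0$ there is $\eps_0>0$ such that, for
$\eps\le\eps_0$, $m\ge m_0(\eps,\delta)$ and $N\ge N_0(m,\eps,\delta)$,
\begin{equation}\label{eq:main}
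e^{m(h-\delta)}\le\LL\le e^{m(h+\delta)} .
\end{equation}
The same bounds hold for the diameter, even without (A3).
\end{theorem}

Thus $m^{-1}\ln\LL\to h$ when $N\to\infty$, $m\to\infty$ and $\eps\to0$ in this
order, which is also the order used to define $K_2$. The limit depends neither
on the observable nor on how the orbit is distributed over $K$.

The upper bound holds for any system and any $N$. Let $Z(m,\eps)$ be the
largest size of a subset of $X$ whose points have mutual $d_m$-distances at
least $\eps$. Along a shortest path, the nodes in even positions are mutually
unlinked. By Eq.~(\ref{eq:link}), every finite graph distance is less than
$2Z(m,\eps/2)$, and hence
\begin{equation}\label{eq:upper}
\LL\le 2Z(m,\eps/2).
\end{equation}
Since $\varphi$ is uniformly continuous, Bowen's definition of entropy gives
$\limsup_m m^{-1}\ln Z(m,\eps/2)\le h$. If $h=0$, the lower bound is trivial,
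because $\LL\ge1$. We therefore assume $h>0$ in the rest of the proof.

We next note how paths arise in the network. For fixed $m$ and $\eps$ and large
$N$, each point of $K$ has $d_m$-distance less than $\eps/8$ from the state of
some node. Take a chain of points in $K$ whose steps have $d_m$-length less than
$\eps/8$, and replace each point by such a node. The new steps are shorter than
$\eps/2$, so consecutive nodes are equal or linked. We call this
\emph{sampling the chain}. Any two points of a compact connected set are joined
by such a chain. Hence all nodes at $d_m$-distance less than $\eps/8$ from one
component of $K$ are mutually connected.

For the lower bound we need obstacles that no path can avoid. Fix $k\ge0$ and
put $Y=f^k(X)$, so that $K\subset Y$ and $f(Y)\subset Y$. For $s\ge3$, an
\emph{$(n,s)$-fence} consists of two relatively open sets $U_0,U_1\subset Y$,
both meeting the same component of $K$, and continuous functions
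$\psi_1\ge\psi_2\ge\dots\ge\psi_s$ on $Y$, such that for all $i$
\begin{equation}\label{eq:fence}
\psi_i<0\text{ on }U_0,\qquad \psi_i>0\text{ on }U_1,\qquad
f^n(\{\psi_i=0\})\subset U_{i\bmod 2}.
\end{equation}
The zero sets are $s$ barriers placed in order between $U_0$ and $U_1$, and
$f^n$ sends them alternately to the two sides.

\begin{lemma}\label{lem:fence}
Assume (A1) and suppose that an $(n,s)$-fence exists. There are $c,\eps_0>0$
such that, for all $\eps\le\eps_0$, $m$ and $N$, every path from a node $i$ with
$f^kx_i\in U_0$ to a node $i'$ with $f^kx_{i'}\in U_1$ has at least
$c\,(s-1)^{m/n}$ links.
\end{lemma}

\begin{proof}
There is $\eta>0$ such that, for $z,z'\in Y$ and every $i$,
\begin{equation}\label{eq:eta}
|z-z'|<\eta,\quad \psi_i(z)<0\le\psi_i(z')\quad\Longrightarrow\quad
f^nz'\in U_{i\bmod2}.
\end{equation}
Otherwise, by compactness, some zero of $\psi_i$ would violate
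Eq.~(\ref{eq:fence}).

Let $z_0,\dots,z_\ell\in Y$ have one end in $U_0$ and the other in $U_1$, and
suppose that $|f^{jn}z_t-f^{jn}z_{t+1}|<\eta$ for all $t$ and all $0\le j<p$.
We claim that $\ell\ge(s-1)^p$. For $p=0$ this holds because $U_0$ and $U_1$ are
disjoint. For $p\ge1$, orient the chain so that $z_0\in U_0$, and let $t_i$ be
the first index with $\psi_i(z_{t_i})\ge0$. Then $1\le t_1\le\dots\le t_s$, and
$f^nz_{t_i}\in U_{i\bmod2}$ by Eq.~(\ref{eq:eta}). Each of the $s-1$ pieces
$z_{t_i},\dots,z_{t_{i+1}}$ is therefore mapped by $f^n$ to a chain that
satisfies the hypothesis with $p-1$. These pieces share no steps, so the claim
follows by induction.

By (A1), the increasing open sets $\{d_m>1/m\}$ cover the compact set of pairs
in $X\times X$ at distance at least $\eta$. Hence there is $m_*$ such that
$d_{m_*}(y,z)\le1/m_*$ implies $|y-z|<\eta$. Put $\eps_0=1/(2m_*)$. By
Eq.~(\ref{eq:link}), the states of linked nodes stay $\eta$-close under $f^j$
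for $0\le j\le m-m_*$. We apply the claim to the $f^k$-images of the states
along the path, with $p=\max\{0,\lfloor(m-m_*-k)/n\rfloor\}$.
\end{proof}

A fence also bounds the average. Since $f(K)=K$, the map permutes the finitely
many components of $K$, sending each onto another. Thus $f^{-k}U_0$ and
$f^{-k}U_1$ meet a common component $K_0$. Choose relatively open sets
$V_j\subset X\cap f^{-k}U_j$ that meet $K_0$ and whose closures avoid the other
components. By (A3), for large $N$ each $V_j$ contains a fraction at least
$2\alpha$ of the nodes, with $\alpha>0$ independent of $m$ and $\eps$. The orbit
converges to $K$, so all but finitely many of these nodes are at $d_m$-distance
less than $\eps/8$ from $K_0$, and hence mutually connected. For large $N$,
Lemma~\ref{lem:fence} gives
\begin{equation}\label{eq:lower}
\LL\ge\alpha^2c\,(s-1)^{m/n}.
\end{equation}
For the diameter one connected pair suffices, and (A3) is not needed.

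Theorem~\ref{thm:main} is now reduced to finding fences for which
$n^{-1}\ln(s-1)$ exceeds any given number below $h$. We construct them for
interval maps in Sect.~\ref{sec:logistic} and for disc maps in
Sect.~\ref{sec:henon}.

\section{Application to logistic map}\label{sec:logistic}

First let $f$ be any continuous interval map. Choose $q$ such that $f^q$ fixes
each component of $K$. On some component $K_0$, necessarily an interval, $f^q$
has entropy $qh$. We use Misiurewicz's theorem
\cite{misiurewicz1979,ruette2017}: if a continuous interval map $g$ has entropy
greater than $h'>0$, then for arbitrarily large $n'$ there are at least
$e^{n'h'}$ disjoint closed intervals, each of which is mapped by $g^{n'}$ over
all of them.

Apply this to $g=f^q$ on $K_0$, put $n=qn'$, and label the intervals
$J_0<J_1<\dots<J_{s+1}$. Pick $y_0\in J_0$ and $y_1\in J_{s+1}$. For
$1\le i\le s$, pick $b_i\in J_i$ with $f^nb_i=y_{i\bmod2}$. Then
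\[
\psi_i(z)=z-b_i,\qquad U_0=\{z<b_1\},\qquad U_1=\{z>b_s\}
\]
form a fence on $Y=X$, with $n^{-1}\ln(s-1)\ge h'/q-o(1)$. Letting $h'$
increase to $qh$ proves Theorem~\ref{thm:main} for interval maps.

For the logistic map
\begin{equation}
f_a(x)=ax(1-x),\qquad \varphi(x)=x,\qquad 3.5\le a\le4,
\end{equation}
the three limits can be replaced by one. Lebesgue almost every $a$ is either
\emph{regular}, meaning that there is a hyperbolic attracting cycle, or
\emph{Collet--Eckmann}, meaning that the derivative along the orbit of the
critical value grows exponentially \cite{lyubich2002,avila2005}. In both cases
almost all orbits have the same attractor $K_a$. Let $h_a$ be the topological
entropy on $K_a$. It vanishes in the regular case and is positive in the
Collet--Eckmann case.

\begin{theorem}\label{thm:logistic}
Let $a$ be regular or Collet--Eckmann. Choose $m=\lfloor\ln N/\ln5\rfloor$ and
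$\eps=1/m$. Then, for Lebesgue almost every $x_0$,
\begin{equation}
\lim_{N\to\infty}\frac{\ln\LL}{m}=h_a .
\end{equation}
\end{theorem}

\begin{proof}
In the regular case the orbit approaches the cycle exponentially fast. All but
$O(\ln m)$ of its points are at $d_m$-distance less than $\eps/4$ from the
cycle. Equation~(\ref{eq:upper}) gives $1\le\LL\le O(\ln m)$.

In the Collet--Eckmann case we use the following known facts
\cite{keller1990,keller1992,bruin2003,demelo1993}. The attractor is a cycle of
$q$ intervals, called bands, and almost every orbit enters it. It carries an
ergodic absolutely continuous measure $\mu$ whose density is bounded below on
$K_a$. On each band, $g=f_a^q$ and the normalised restriction $\mu_0$ of $\mu$
satisfy
\begin{equation}\label{eq:mixing}
\Bigl|\int\chi\cdot(F\circ g^n)\,d\mu_0-\int\chi\,d\mu_0\int F\,d\mu_0\Bigr|
\le C\theta^n\|\chi\|_{\rm Lip}\|F\|_\infty
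\end{equation}
for some $\theta<1$. In particular, (A1)--(A3) hold for almost every $x_0$.

Order the points of a $d_m$-separated set along each band. Two consecutive
points contribute at least $\eps/2$ to the sum of the total variations of the
iterates $f_a^j$, $j<m$. Allowing for the finite transient, we get
\[
Z(m,\eps/2)\le O(1)+\frac2\eps\sum_{j<m}\operatorname{Var}_{K_a}(f_a^j).
\]
These variations grow at the exponential rate $h_a$ \cite{szlenk1980}, so
Eq.~(\ref{eq:upper}) gives the upper bound.

Lemma~\ref{lem:fence} is uniform in $N$ and in $\eps\le\eps_0$. For the lower
bound it is thus enough to show that, for large $m$, all nodes with states in
the same component of $K_a$ are connected. Put $w=4^{-m}/(2m)$ and divide each
band into intervals of length between $w/2$ and $w$. Suppose that all these
intervals are visited. Neighbouring states in a component are then at most $2w$
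apart. Since $|f_a'|\le4$, their $d_m$-distance is at most $\eps/4$, and they
are linked.

For one such interval $J$, take a tent function $0\le\chi\le1$ supported in $J$,
with $\int\chi\,d\mu_0\ge cw$ and $\|\chi\|_{\rm Lip}\le C/w$. Applying
Eq.~(\ref{eq:mixing}) to one factor at a time gives
\begin{align*}
\mu_0\{y:g^{in}y\notin J\text{ for }0\le i<p\}
&\le\int\prod_{i<p}(1-\chi\circ g^{in})\,d\mu_0\\
&\le(1-cw)^p+Cp\,\theta^n/w .
\end{align*}
Take $p=\lceil m^2/w\rceil$ and $n=C'm$, with $C'$ a large integer. The sum of
these bounds over the $O(1/w)$ intervals is summable in $m$. By the
Borel--Cantelli lemma, $\mu$-almost every orbit visits all intervals within
$O(np)=O(m^44^m)$ steps, for all large $m$. This time is $o(N)$, since
$N\ge5^m$. The conclusion extends to Lebesgue almost every $x_0$, because $\mu$
is equivalent to Lebesgue measure on $K_a$ and preimages of null sets are null.
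Equation~(\ref{eq:lower}) now applies to every fence.
\end{proof}

The transitions can now be read off from classical values of the entropy
(Tab.~\ref{tab:logistic}). In its last three rows, $f_a^q$ is a full unimodal
map on each of $q=2$, $3$ and $1$ bands, so that $h_a=(\ln2)/q$. These
parameters are Collet--Eckmann, because the critical orbit lands on a repelling
cycle. Band merging and the outer crisis have almost the same path length
without embedding. With embedding, their path lengths differ by a factor
$2^{m/2+o(m)}$.

\begin{table}[htb]
\caption{Average path length of the logistic map without embedding, as reported
in \cite{marwan2009}, and its growth rate according to
Theorem~\ref{thm:logistic}. Parameter values are rounded.}\label{tab:logistic}
\centering
\begin{tabular}{lccc}
\hline
Regime & $a$ & $\LL$ for $m=1$ & $\lim m^{-1}\ln\LL$\\
\hline
period-3 & 3.830 & 1 & $0$\\
band merging & 3.679 & 22.8 & $\frac12\ln2$\\
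end of period-3 window & 3.857 & -- & $\frac13\ln2$\\
outer crisis & 4.000 & 23.6 & $\ln2$\\
\hline
\end{tabular}
\end{table}

A single-band attractor beyond the period-3 window contains an orbit of period
three, so its entropy is at least $\ln\frac{1+\sqrt5}2$ \cite{ruette2017}. This
is more than twice the rate at the end of the window.

Moreover, the growth rate separates any two single-band regimes. If $K_a$ is an
interval, then $f_a$ is transitive on it and conjugate there to the tent map
with slope $e^{h_a}$ \cite{parry1966}. Two such parameters with equal rates
have the same kneading sequence. By the rigidity of real quadratic maps without
attracting or neutral cycles \cite{graczyk1997,lyubich1997}, they are equal.

\section{Application to H\'enon-type attractors}\label{sec:henon}

Now let $f$ be a dissipative disc map. We may extend it to a $C^2$
diffeomorphism of the sphere. The set $\Lambda=\bigcap_kf^k(D)$ contains $K$ and
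has zero area. It contains no Jordan curve, since the interior of such a curve
would lie in every disc $f^k(D)$.

Fix an ergodic measure $\nu$ on $K$ with entropy $h_\nu>0$. It has no atoms. By
Ruelle's inequality it has a Lyapunov exponent $\lambda>0$, and by dissipation
the other exponent is negative. Put $\gamma=h_\nu/\lambda$ and fix
$0<\kappa<\min(\lambda,\gamma)$. We will construct fences, for arbitrarily large
$n$, with
\begin{equation}\label{eq:goal}
s\ge c\,e^{n(\lambda-\kappa)(\gamma-\kappa)},
\end{equation}
where $c>0$ does not depend on $n$. As $\kappa$ is arbitrary and
$\sup_\nu h_\nu=h$, this will complete the proof of Theorem~\ref{thm:main}. The
measure $\nu$ is only a tool, and the observed orbit need not be typical for
it.

We use two standard results. The first is Pesin's stable manifold theorem
\cite{barreira2007}, applied to a small piece of a Pesin block. It provides a
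compact set $P\subset K$ with $\nu(P)>0$ and affine coordinates $(t,v)$ with
$P\subset[-\frac14,\frac14]^2$, such that the local stable and unstable
manifolds of each $z\in P$ contain graphs through $z$,
\[
S(z)=\{(\sigma_z(v),v):|v|\le1\},\qquad I(z)=\{(t,\iota_z(t)):|t|\le1\}.
\]
These graphs have slopes at most $1/4$ and depend continuously on $z$. The
length of $f^nS(z)$ tends to zero uniformly on $P$, and the length of
$f^{-n}I(z)$ is at most
\[
r_n=Ce^{-n(\lambda-\kappa)}.
\]
Two graphs of the same type are equal or disjoint, and two of different types
meet exactly once. We order the stable graphs from left to right by
$\pi(z)=\sigma_z(0)$. Each graph has $\nu$-measure zero, since its forward or
backward images shrink and $\nu$ has no atoms. Also $I(z)\subset\Lambda$,
because $f^{-n}I(z)\subset D$ for large $n$.

The second result is due to Ledrappier and Young \cite{ledrappier1985}. There
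is a measurable partition $\xi$ whose atom at $z$ lies in the unstable manifold
of $z$ and contains a neighbourhood of $z$ in it. The partitions $f^{-n}\xi$
increase to the partition into points. The conditional measures $\nu_z$ on the
atoms of $\xi$ satisfy
\begin{equation}\label{eq:LY}
\lim_{r\to0}\frac{\ln\nu_z(B^u(z,r))}{\ln r}=\gamma
\end{equation}
for almost every $z$, where $B^u$ denotes a ball along the unstable manifold.
In particular, the $\nu_z$ have no atoms.

\paragraph{Step 1: stable graphs leave $\Lambda$}
Let $P^+$ be the closed set of $z\in P$ for which the part of $S(z)$ above $z$
lies in $\Lambda$. Suppose that $\nu(P^+)>0$. Since single unstable graphs are
null, there are two distinct unstable graphs such that a subset of $P^+$ of
positive measure lies below both. Since single stable graphs are null, this
subset contains $z,z'$ with $S(z)\ne S(z')$. The upper parts of $S(z)$ and
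$S(z')$ cross both unstable graphs. The four arcs contain a Jordan curve in
$\Lambda$, which is impossible. Hence $\nu(P^+)=0$, and the same holds for the
lower parts.

\paragraph{Step 2: stable graphs are barriers}
By Step 1, we can choose $z_0$ in the support of $\nu|_P$, and $k\ge0$, such
that both parts of $S(z_0)$ contain points outside $D_k=f^k(D)$. The component
$\Sigma$ of $S(z_0)\cap\operatorname{int}D_k$ through $z_0$ is then a crosscut.
It divides $\operatorname{int}D_k$ into two domains, both of which have $\Sigma$
in their boundary.

The set $Y=f^k(X)$ is compact in $\operatorname{int}D_k$. Choose $v_-<v_+$ in
the parameter interval of $\Sigma$ such that $\Sigma\cap Y$ lies strictly
between these heights. For small $\beta>0$, the strip
\[
R=\{(t,v):v_-\le v\le v_+,\ |t-\sigma_{z_0}(v)|\le2\beta\}
\]
lies in $\operatorname{int}D_k$, and its top and bottom edges miss $Y$. The left
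and right halves of $R\setminus\Sigma$ lie in different domains, which we call
$\Omega^-$ and $\Omega^+$.

Replace $P$ by its intersection with a small closed ball around $z_0$. It still
has positive measure. We can arrange that $P$ lies in $R$ and, by (A2), in one
component of $K$, and that $|\sigma_z-\sigma_{z_0}|\le\beta$ for all $z\in P$.
For $z\in P$ define $\psi_z$ on $Y$ by
\[
\psi_z=
\begin{cases}
\max\{-\beta,\min\{\beta,\,t-\sigma_z(v)\}\}&\text{on }R,\\
\pm\beta&\text{on }\Omega^\pm\setminus R.
\end{cases}
\]
The two formulas agree on the left and right edges of $R$, so $\psi_z$ is
continuous on $Y$. Its zeros lie in $S(z)$. For $z,z'\in P$, the inequality
$\pi(z)\le\pi(z')$ implies $\psi_z\ge\psi_{z'}$, and $\psi_z(z')$ has the sign
of $\pi(z')-\pi(z)$.

\paragraph{Step 3: the two sides}
An unstable manifold contains only countably many of the disjoint graphs
$I(z)$. Hence $\nu_z(I(z)\cap P)>0$ for almost every $z\in P$. The function
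$\pi$ is injective on $I(z)\cap P$, and $\nu_z$ has no atoms. So there are
rationals $\tau_0<\tau_1<\tau_2<\tau_3$, depending on $z$, such that each of the
compact subsets
\[
P_0=\{\pi\le\tau_0\},\qquad P_*=\{\tau_1\le\pi\le\tau_2\},\qquad
P_1=\{\pi\ge\tau_3\}
\]
of $P$ has positive $\nu_z$-measure within $I(z)$. One of the countably many
choices works for a set of $z$ of positive measure, and we fix it. Then
$\nu(P_*)>0$, and there are $c_0>0$ and $G\subset P$ with $\nu(G)>0$ such that
\begin{equation}\label{eq:G}
\nu_z(I(z)\cap P_j)\ge c_0\qquad(z\in G,\ j=0,1).
\end{equation}

Let $b_-$ and $b_+$ minimise and maximise $\pi$ on $P_*$, and put
$U_0=\{\psi_{b_-}<0\}$ and $U_1=\{\psi_{b_+}>0\}$. For every $b\in P_*$ we have
$\psi_b<0$ on $U_0$ and $\psi_b>0$ on $U_1$. The compact set $P_j$ lies in the
relatively open set $U_j$, and stable graphs shrink uniformly. Therefore, for
all large $n$,
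\begin{equation}\label{eq:barrier}
b\in P_*,\quad f^nb\in P_j\quad\Longrightarrow\quad
f^n(\{\psi_b=0\})\subset U_j .
\end{equation}

\paragraph{Step 4: counting alternations}
Let $\nu^n_y$ be the conditional measures for $f^{-n}\xi$, so that
$\nu_y^n(A)=\nu_{f^ny}(f^nA)$. By martingale convergence, $\nu^n_y(P_*)\to1$ for
almost every $y\in P_*$. Together with Eq.~(\ref{eq:LY}), this gives a set
$E\subset P_*$ of positive measure and constants $n_0,\bar r,c_1>0$ such that,
for $y\in E$, $n\ge n_0$ and $r\le\bar r$,
\begin{equation}\label{eq:E}
\nu_y^n(P_*)>1-c_0,\qquad \nu_y(B^u(y,r))\le r^{\gamma-\kappa},\qquad
\nu_y(I(y))\ge c_1 .
\end{equation}
By ergodicity, $E_n=E\cap f^{-n}G$ has measure at least $c_2=\nu(E)\nu(G)/2$
for infinitely many $n$. Take such an $n$, sufficiently large.

Let $y\in E_n$ and $j\in\{0,1\}$. By Eq.~(\ref{eq:G}), the set
$f^{-n}(I(f^ny)\cap P_j)$ has $\nu^n_y$-measure at least $c_0$. By
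Eq.~(\ref{eq:E}) it contains a point $b^j(y)\in P_*$. This point satisfies
$f^nb^j(y)\in P_j$. It lies within distance $r_n$ of $y$ along the unstable
manifold, and hence on $I(y)$.

Some atom of $\xi$ gives conditional measure at least $c_2$ to $E_n$. By the
last inequality in Eq.~(\ref{eq:E}), the points of $E$ in this atom lie on at
most $1/c_1$ unstable graphs. On one graph $I$, the points of $E_n$ in the atom
therefore have conditional measure at least $c_1c_2$. Among them choose a
maximal family $y_1,\dots,y_s$ with mutual distances at least $3r_n$ along $I$,
labelled from left to right. The balls $B^u(y_i,3r_n)$ cover these points, so
\[
s\ge c_1c_2\,(3r_n)^{-(\gamma-\kappa)} .
\]
Put $b_i=b^{i\bmod2}(y_i)$. These points also lie on $I$ from left to right,
so $\pi(b_1)<\dots<\pi(b_s)$. By Eq.~(\ref{eq:barrier}), the functions
$\psi_{b_i}$ and the sets $U_0,U_1$ form an $(n,s)$-fence. It satisfies
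Eq.~(\ref{eq:goal}), and Theorem~\ref{thm:main} is proved.\qed

\medskip
Conditions (A2) and (A3) hold for the physically relevant orbits whenever there
is an ergodic Sinai--Ruelle--Bowen (SRB) measure $\mu$ with a positive exponent.
Its support contains the unstable manifolds of typical points
\cite{ledrappier1985}. Katok's closing lemma \cite{katok1980} gives a periodic
saddle whose invariant manifolds cross those of such points transversally. By
the inclination lemma, the unstable manifold of this periodic orbit lies in the
support of $\mu$. It is dense there, since it contains a point asymptotic to a
typical orbit. The support is thus a finite union of connected sets. Orbits
starting on the stable manifolds of typical points have this support as their
attractor and satisfy (A3), and their initial points form a set of positive
area \cite{pugh1989}.

For the H\'enon map $(x,y)\mapsto(1-ax^2+y,\,bx)$, the observable $\varphi=x$
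satisfies (A1), because two successive values determine the state. Hence
Theorem~\ref{thm:main} applies to every such SRB measure in a trapping disc, for
any $0<|b|<1$. These measures are known to exist for a set of parameters of
positive measure \cite{benedicks1993}. Their existence at the classical values
$a=1.4$, $b=0.3$ is not asserted here.

\section{Systems with shortcuts}

The identity between path growth and entropy is not a general property of
chaos. First, (A2) cannot be omitted. Consider $f(x)=\min(1,3x,3-3x)$ with
$\varphi(x)=x$, and a dense orbit in the middle-thirds Cantor set, where
$h=\ln2$. For small $\eps$, connected nodes visit the same branches for $m$
steps, so their $d_m$-distance is attained in the last coordinate. The argument
for Eq.~(\ref{eq:upper}) then gives $\LL\le2(2/\eps+1)$ for all $m$.

Second, on an attractor that fills a torus, paths can go around the barriers.

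\begin{proposition}
Let $f$ be the automorphism of the $d$-dimensional torus given by an integer
matrix $A$ with irreducible characteristic polynomial and entropy $h>0$. Assume
(A1), and let the orbit be equidistributed. For each small $\eps$ there are
$c,C>0$ such that, for large $m$ and $N\ge N_0(m,\eps)$,
\[
c\,e^{mh/d}\le\LL\le C\,e^{mh/d}.
\]
\end{proposition}

\begin{proof}
Put $\|w\|_m=\max_{0\le j<m}|A^jw|$ on $\mathbb R^d$. Let $\lambda_i$ be the
eigenvalues of $A$, so that $h=\sum_i\ln\max(1,|\lambda_i|)$. Choose
corresponding left eigenvectors $l_i$ that are Galois conjugate and have
algebraic integer entries. Up to factors independent of $m$, the norm $\|w\|_m$
equals $\max_i\max(1,|\lambda_i|)^m|l_i(w)|$, and its unit ball has volume
$e^{-mh}$.

For a nonzero integer vector $w$, the product $\prod_il_i(w)$ is a nonzero
integer. Bounding the maximum from below by the geometric mean gives
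$\|w\|_m\ge ce^{mh/d}$. By Minkowski's second theorem, all successive minima of
$\mathbb Z^d$ are then at most $Ce^{mh/d}$. So any two points of the torus are
joined by a segment of $\|\cdot\|_m$-length $O(e^{mh/d})$. Dividing it into
steps of a fixed small length and sampling the chain shows that the network is
connected and gives the upper bound.

Conversely, fix $\eta$ with $\eta(1+\|A\|)<1$. As in Lemma~\ref{lem:fence}, for
small $\eps$ the states of linked nodes stay $\eta$-close for $m-m_*$ steps.
Their difference then has a lift $w$ with $\|w\|_{m-m_*}<\eta$. For nodes at
graph distance at most $\ell$, there is a lift of norm at most $\ell\eta$. The
pairs of points with this property form a closed set of measure
$O(\ell^de^{-mh})$. This is less than $1/2$ for $\ell=ce^{mh/d}$ with small $c$.
By equidistribution, at least half of all pairs of nodes are farther apart when
$N$ is large.
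\end{proof}

For the cat map the rate is thus $h/2$, although the cat map is a smooth
surface diffeomorphism satisfying (A2) and (A3). The number $e^{h/d}$ is
Artigue's ideal expanding factor \cite{artigue2018}.

Third, in a flow a path can travel along a trajectory. Let $g_t$ be a
continuous flow on $K$. Assume that for each $\eta>0$ there is $T$ with the
following property: for all $y,y'\in K$ and all $m$, there are $z\in K$ and
$0\le t_1\le m+T$ such that
\[
|g_tz-g_ty|<\eta,\qquad |g_{t_1+t}z-g_ty'|<\eta\qquad(0\le t\le m).
\]
Transitive hyperbolic attractors have this weak specification property
\cite{bowen1972}.

\begin{proposition}
For such a flow, let $f=g_1$ and let $x_0\in K$ have $K$ as its set of limit
points. For each $\eps$ there is $C$ such that $\LL\le Cm$ for all $m$ and
$N\ge N_0(m,\eps)$.
\end{proposition}

\begin{proof}
Choose $\eta$ such that $\varphi$ differs by less than $\eps/8$ at $\eta$-close
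points. Choose $\theta>0$ such that $|g_tw-w|<\eta$ for all $w\in K$ and
$|t|\le\theta$. For the states $y,y'$ of two nodes, the chain
$y,z,g_\theta z,g_{2\theta}z,\dots,g_{t_1}z,y'$ has at most $(m+T)/\theta+3$
steps. Each has $d_m$-length less than $\eps/8$, so we can sample the chain.
\end{proof}

To measure the entropy of a flow by path lengths, one should therefore use a
Poincar\'e or stroboscopic map.

\section{Conclusions}

We have shown that the average path length of a recurrence network grows with
the embedding dimension at the rate of the topological entropy, for interval
maps and for dissipative disc maps under conditions (A1)--(A3). It thus
complements the link density, whose decay gives $K_2$. The rate is unchanged by
a monotone recalibration of the observable and by errors of up to a quarter of
the threshold.

For the logistic map, this turns the sensitivity to transitions found
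numerically in \cite{marwan2009} into a theorem. At almost every parameter, the
rate distinguishes order from chaos. It also measures chaos--chaos transitions
and identifies the parameter of a single-band attractor.

The results are asymptotic. They concern a prescribed threshold and not a fixed
recurrence rate, and the number of data points has to grow exponentially with
$m$. They do not validate the analysis of very short records, and for disc maps
we have no explicit bound on the required length. Such a bound, and the growth
rate for general attractors in higher dimensions, remain open.

\end{document}
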